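# A short proof of Krylov's estimate and existence theorem for Itô equations with drift in $L_d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krylov proved that a uniformly nondegenerate Itô process whose drift is dominated by a function in $L_d(\mathbb R^d)$ satisfies an exponentially weighted $L_p$ occupation estimate for some $p<d$. The constants depend on the drift only through its $L_d$ norm. He also proved weak existence, stability and Itô's formula in this setting. We give a short proof of these theorems at full strength. It rests on one compactly supported test function, built from an optimal transport map. No Aleksandrov estimate, exit time estimate, conditioning or excursion decomposition is used as an input.

## 1. Introduction

### The theorems

Fix $d\ge2$, $\delta\in(0,1)$ and $K<\infty$. Let $\mathbb S_\delta$ be the set of symmetric $d\times d$ matrices with eigenvalues in $[\delta,\delta^{-1}]$, and let $\|\cdot\|_p$ be the norm of $L_p(\mathbb R^d)$. Consider an $\mathbb R^d$-valued process
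$$x_t=\int_0^t\sigma_s\,dw_s+\int_0^t b_s\,ds .$$
Here $w$ is a Wiener process of any finite dimension, $\sigma$ and $b$ are progressively measurable, and $\int_0^T|b_t|\,dt<\infty$ a.s. for every $T$. We call $x_t$ *admissible* if
$$a_t:=\sigma_t\sigma_t^*\in\mathbb S_\delta,\qquad |b_t|\le\mathfrak b(x_t)$$
for some Borel function $\mathfrak b\ge0$ with $\|\mathfrak b\|_d\le K$. The process need not be Markov, and $K$ need not be small. Put $L_tu=\frac12\operatorname{tr}(a_tD^2u)+b_t\cdot Du$.

The central result of Krylov's paper [K2] is the following estimate. Theorem numbers refer to the arXiv version.

**Theorem A** ([K2, Theorem 1.5]). *There are $d_0\in(d/2,d)$, $\nu>0$ and $N$, depending only on $d,\delta,K$, such that for every admissible process, $\lambda>0$, $p\ge d_0$ and Borel $f\ge0$,*
$$E\int_0^\infty e^{-\lambda t}\,e^{\nu\sqrt\lambda\,|x_t|}f(x_t)\,dt\le N\lambda^{d/(2p)-1}\|f\|_p .$$

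We also prove the existence theorem and the Itô formula of that paper.

**Theorem B** ([K2, Theorem 1.1]). *Let $a:\mathbb R^d\to\mathbb S_\delta$ and $b\in L_d(\mathbb R^d;\mathbb R^d)$ be Borel, and let $x\in\mathbb R^d$.*

*(i) The following equation has a weak solution:*
$$X_t=x+\int_0^t\sqrt{a(X_s)}\,dw_s+\int_0^tb(X_s)\,ds. \tag{1}$$

*(ii) Let $a^k,b^k,x^k$ be data of the same kind, with $a^k\to a$ a.e., $b^k\to b$ in $L_d$ and $x^k\to x$. Let $P_k$ be the law of any weak solution with these data. Then $(P_k)$ is tight on $C([0,\infty),\mathbb R^d)$, and every weak limit point is the law of a weak solution of (1).*

**Theorem C** ([K2, Theorem 1.3]). *Let $x_t$ be admissible, $p\ge d_0$, and let $u\in W^2_p(\mathbb R^d)$ be taken in its continuous version. Then a.s., for all $t\ge0$,*
$$u(x_t)=u(0)+\int_0^tL_su(x_s)\,ds+\int_0^tDu(x_s)\cdot\sigma_s\,dw_s ,$$
*and the last term is a square integrable martingale.*

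### Known proofs

Fabes and Stroock [FS] obtained exponents $p<d$ for operators without drift. They proved a reverse Hölder inequality for the Green function and applied Gehring's lemma [G, GM]. With a large drift in $L_d$, the difficulty is the reverse Hölder inequality, because rescaling does not reduce the $L_d$ norm of the drift.

Krylov's proof relies on the companion paper [K1] and has these steps:

1. an Aleksandrov estimate in balls, from two Monge–Ampère problems and an induction over stopping times;
2. conditional versions of that estimate;
3. lower bounds for exit times, using an idea of Safonov [Sa];
4. a weighted estimate in the whole space for $p\ge d$;
5. an excursion decomposition, which gives the reverse Hölder inequality;
6. Gehring's lemma.

The simplest alternative I know is the analytic proof of Jung and Woo [JW]. It treats the PDE counterpart of Theorem A, for elliptic operators in bounded domains. They combine smooth solutions of two Monge–Ampère Dirichlet problems and multiply by a cutoff. This leaves a drift error, which they reduce by iterating over annuli. A separate argument, using Aleksandrov's maximum principle and a selection of annuli, gives the analogue of step 3. They finish with a version of Gehring's lemma that allows a remainder term.

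More general drifts are treated in [DK, K3]. As noted in [JW], the constants of [DK] depend on more than the norm of an $L_d$ drift. For operators without drift, the sharp exponent is the subject of the recent preprint [HW].

### What is new

The theorems are Krylov's. The contribution here is Lemma 1 and the proof it yields.

Lemma 1 gives a *compactly supported* $C^2$ test function that absorbs the whole drift. We localize a convex function $z$ by forming $(\mathrm{const}-z)_+^3$. Unlike multiplication by a cutoff, this creates no drift error. It requires $z$ to have a bounded gradient and a sublevel set of controlled size. Optimal transport gives the first property, and a comparison of two masses gives the second. Steps 1–5 above are then replaced by two applications of Itô's formula and one of Chebyshev's inequality.

Several ingredients are borrowed. The weight $|\xi|^{-d}$ on gradients goes back to Aleksandrov and Bakelman. Selecting an annulus with little drift is Safonov's idea. Combining a transport map with the arithmetic–geometric mean inequality is a standard device; see [CNV, Se]. The final step follows [FS], and we include the short proof of the form of Gehring's lemma that we need.

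Apart from basic real analysis and stochastic calculus, we quote one textbook theorem. It replaces the Monge–Ampère existence theorems quoted by the earlier proofs.

**Brenier–McCann theorem** ([B, M]; see [V, Theorems 2.12 and 4.8]). *Let $\rho>0$ be integrable on an open ball $\Omega$. Let $\rho'\ge0$ be compactly supported, with $\int\rho'=\int_\Omega\rho$. Then there is a convex $z:\Omega\to\mathbb R$ whose gradient pushes $\rho\,dx$ forward to $\rho'\,d\xi$, and*
$$\rho'(Dz)\det D^2_{ac}z=\rho\quad\text{a.e. in }\Omega .$$
*Here $D^2_{ac}z$ is the density of the absolutely continuous part of the nonnegative matrix-valued measure $D^2z$.*

**Notation.** Throughout, $q=d/(d-1)$. Constants $N$ depend only on $d,\delta,K$ unless stated otherwise. Balls are open, $B_r$ is centred at $0$, and $cB$ is the concentric dilate of $B$. We write $\zeta_\varepsilon$ for an even nonnegative mollifier supported in $B_\varepsilon$.

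## 2. The test function

**Lemma 1.** *There are $R\ge1$ and $N$, depending only on $d,\delta,K$, with the following property. Let $g\ge0$ be continuous with $\|g\|_d\le K+2$, and let $B$ be a ball of radius $r$. Then there is $u\in C_c^2(RB)$ with $0\le u\le Nr$ and $|Du|\le N$ such that, for all $a\in\mathbb S_\delta$,*
$$\tfrac12\operatorname{tr}(aD^2u)+g|Du|\le-g\,1_B+Nr^{-1}1_{RB}\quad\text{on }\mathbb R^d. \tag{2}$$

*Proof.* If $B$ has centre $y$, replace $g$ by $rg(y+r\,\cdot)$ and $u$ by $r^{-1}u(y+r\,\cdot)$. This preserves $\|g\|_d$, so we may assume $B=B_1$.

*Step 1: choice of a ball.* Let $\kappa$ be the area of the unit sphere. Put
$$\rho=(2g/\delta)^d+A_0e^{-|x|},$$
where $A_0=A_0(d)$ is chosen so that $\int_{B_1}A_0e^{-|x|}dx=\kappa\log2$. Then $\int_{\mathbb R^d}\rho\le M=M(d,\delta,K)$. For a unit vector $\ell$ put
$$C_\ell=\{\xi:|\xi|<1,\ \xi\cdot\ell>1/2\},\qquad c=\int_{C_\ell}|\xi|^{-d}d\xi .$$
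The number $c>0$ depends only on $d$.

Let $n=\lfloor M/c\rfloor+1$ and $R=12^n$. The annuli $B_{12s}\setminus B_s$ with $s=1,12,\dots,12^{n-1}$ are disjoint. So for one of these values of $s$,
$$\int_{B_{12s}\setminus B_s}\rho<c. \tag{3}$$

*Step 2: transport.* Define $\theta$ by $\kappa\log(1/\theta)=\int_{B_{12s}}\rho$. Then $e^{-M/\kappa}\le\theta\le1/2$. Apply the Brenier–McCann theorem to $\rho$ on $B_{12s}$ and to
$$\rho'(\xi)=|\xi|^{-d}1_{\{\theta<|\xi|<1\}},$$
which has the same mass. We get a convex $z$, normalized by $z(0)=0$, such that a.e. in $B_{12s}$
$$\theta<|Dz|<1,\qquad \det D^2_{ac}z=\rho\,|Dz|^d .$$
In particular $z$ is 1-Lipschitz. The singular part of $D^2z$ is nonnegative, so the arithmetic–geometric mean inequality gives, in the sense of measures,
$$\Delta z\ge d\rho^{1/d}|Dz|\ge(4/\delta)\,g|Dz|. \tag{4}$$

We claim that
$$|x|/2-2s\le z(x)\le|x|\quad\text{in }B_{12s}. \tag{5}$$
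The upper bound is clear. For the lower bound, write $x=|x|\ell$. Since $\theta\le1/2$, the set $\{Dz\in C_\ell\}$ has $\rho$-mass $c$. By (3) it contains a point $y\in B_s$. Convexity gives
$$z(x)\ge z(y)+Dz(y)\cdot(x-y)\ge-s+|x|/2-s,$$
which proves (5).

*Step 3: smoothing and truncation.* Choose $\varepsilon\in(0,1)$ so that $|g(x)-g(x')|\le1/2$ whenever $x,x'\in B_{12s}$ and $|x-x'|\le\varepsilon$. On $B_{11s}$ the function $v=z*\zeta_\varepsilon$ is smooth and convex, with $|Dv|\le1$ and $z\le v\le z+1$. Also, $|Dz|*\zeta_\varepsilon$ is at least $|Dv|$ and at least $\theta$. Hence (4) gives
$$\tfrac12\operatorname{tr}(aD^2v)\ge\tfrac\delta2\Delta v\ge2g\,(|Dz|*\zeta_\varepsilon)-1\ge g|Dv|+\theta g-1. \tag{6}$$

Put
$$h=(3s-v)_+,\qquad u=\frac{h^3}{3\theta}.$$
By (5), we have $h\le5s$ everywhere, $h\ge1$ on $B_1$, and $h=0$ where $|x|\ge10s$. So $u$, extended by zero, belongs to $C_c^2(B_R)$, and $u+|Du|\le N$. By the chain rule and (6),
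$$\begin{aligned}\tfrac12\operatorname{tr}(aD^2u)+g|Du|&=-\frac{h^2}\theta\Big(\tfrac12\operatorname{tr}(aD^2v)-g|Dv|\Big)+\frac h\theta\,aDv\cdot Dv\\&\le-h^2g+\frac{h^2+h/\delta}\theta\le-g1_{B_1}+N1_{B_R}.\qquad\square\end{aligned}$$

## 3. The Green measure

For an admissible process, define the probability measure
$$G(\Gamma)=E\int_0^\infty e^{-t}1_\Gamma(x_t)\,dt .$$
Let $\tau_n=n\wedge\inf\{t:\int_0^t|b_s|\,ds\ge n\}$, so that $\tau_n\uparrow\infty$ a.s. Let $u\ge0$ be a $C^2$ function that is bounded together with its first and second derivatives. Apply Itô's formula to $e^{-t}u(x_t)$ and discard the nonnegative terminal value. This gives
$$E\int_0^{\tau_n}e^{-t}(u-L_tu)(x_t)\,dt\le u(0). \tag{7}$$

**Lemma 2.** *The measure $G$ has a density, also denoted by $G$. For every ball $B$ of radius $r$,*
$$\|G\|_{L_q(B)}\le Nr^{-1}G(RB)+Nr\,1_{RB}(0). \tag{8}$$

*Proof.* By the Vitali–Carathéodory theorem, $\mathfrak b^d$ has a lower semicontinuous majorant with integral at most $(K+1)^d$. Such a majorant is an increasing limit of nonnegative continuous functions. So there are continuous functions $0\le g_1\le g_2\le\cdots$ with $\|g_k\|_d\le K+1$ and $\lim_kg_k\ge\mathfrak b$ at *every* point.

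Let $0\le f\in C_c(B)$ with $\|f\|_d\le1$. Let $u_k$ be given by Lemma 1 for $g=g_k+f$. Then
$$L_tu_k(x_t)\le-f(x_t)+Nr^{-1}1_{RB}(x_t)+N\big(|b_t|-g_k(x_t)\big)_+ .$$
Since $0\le u_k\le Nr1_{RB}$, inequality (7) yields
$$E\int_0^{\tau_n}e^{-t}f(x_t)\,dt\le Nr1_{RB}(0)+Nr^{-1}G(RB)+NE\int_0^{\tau_n}\big(|b_t|-g_k(x_t)\big)_+dt .$$
As $k\to\infty$, the last term tends to zero by dominated convergence, because $\int_0^{\tau_n}|b_t|\,dt\le n$. Now let $n\to\infty$. We find that $\int f\,dG$ is at most the right side of (8). The duality of $L_d$ and $L_q$ finishes the proof. $\square$

Cover $\mathbb R^d$ by the unit balls $B^j$ centred at the points $y_j$ of $d^{-1}\mathbb Z^d$. Their dilates by any fixed factor have bounded overlap. Let $\psi>0$ satisfy $\psi(x)\le e^{|x-y|}\psi(y)$ for all $x,y$. Multiplying (8) for $B^j$ by $\psi(y_j)$ and summing over $j$, we get
$$\|\psi G\|_q\le N\int\psi G\,dx+N\psi(0). \tag{9}$$
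In particular, $\|G\|_q\le N$.

**Lemma 3.** *There is $\nu=\nu(d,\delta,K)>0$ such that $\int e^{\nu|x|}G\,dx\le7$.*

*Proof.* For $\nu,\eta\in(0,1]$ put
$$\psi(x)=\phi\big(\nu\sqrt{1+|x|^2}\big),\qquad\phi(t)=(\eta+e^{-t})^{-1}.$$
We have $0<\phi\le1/\eta$, $\phi'=\phi(1-\eta\phi)$ and $\phi''=\phi'(1-2\eta\phi)$. Therefore
$$|D\psi|\le\nu\psi,\qquad|D^2\psi|\le N\nu\psi,\qquad\psi(0)\le3,$$
and $I:=\int\psi G\,dx$ is finite. By (7), Hölder's inequality and (9),
$$I\le3+N\nu I+\nu\int\mathfrak b\,\psi G\,dx\le3+N_1\nu(I+1),$$
where $N_1\ge1$ does not depend on $\nu$ or $\eta$. Taking $\nu=1/(2N_1)$ gives $I\le7$. Let $\eta\downarrow0$. $\square$

For $r>0$, the process $r^{-1}x_{r^2t}$ is admissible with the same $\delta$ and $K$. Indeed, its drift is dominated by $r\mathfrak b(r\,\cdot)$, which has the same $L_d$ norm as $\mathfrak b$. This lets us remove the last term of (8).

**Lemma 4.** *There is $S=S(d,\delta,K)\ge1$ such that, for every ball $B$ of radius $r\le1$,*
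$$\|G\|_{L_q(B)}\le Nr^{-1}G(SB).$$

*Proof.* Let $A=\nu^{-1}\log14$. By Lemma 3 and Chebyshev's inequality, $G(B_A)\ge1/2$ for every admissible process. Applying this to $r^{-1}x_{r^2t}$ gives
$$\frac{r^2}2\le E\int_0^\infty e^{-t/r^2}1_{B_{Ar}}(x_t)\,dt\le G(B_{Ar}).$$
Put $S=R+A$. If $0\in RB$, then $B_{Ar}\subset SB$. Hence $r1_{RB}(0)\le2r^{-1}G(SB)$, and the claim follows from (8). $\square$

## 4. Proof of Theorem A

The next lemma is a form of Gehring's lemma, with the usual proof.

**Lemma 5.** *Let $C,S\ge1$. Let $H$ be a probability density on $\mathbb R^d$ such that*
$$\|H\|_{L_q(B)}\le Cr^{-1}\int_{SB}H$$
*for all balls $B$ of radius $r\le1$. Then there are $\gamma>0$ and $N$, depending only on $d,C,S$, such that $\|H\|_m\le N$ for all $m\in[1,q+\gamma]$.*

*Proof.* In this proof, constants depend on $d,C,S$. Summing the hypothesis over the balls $B^j$ gives $\|H\|_q\le N$.

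Let $t>t_0:=1/|B_{1/5}|$. Around each Lebesgue point $x$ with $H(x)>t$, take the largest ball centred at $x$ on which the mean of $H$ equals $t$. Its radius is less than $1/5$, and the mean over every larger concentric ball is less than $t$. By Vitali's covering lemma, there are disjoint balls $U_i$ of this kind such that the $5U_i$ cover $\{H>t\}$ up to a null set.

Let $r_i$ be the radius of $U_i$. Since $(d-1)q=d$,
$$\int_{5U_i}H^q\le N\big(r_i^{-1}\,t\,|5SU_i|\big)^q\le Nt^q|U_i| .$$
Moreover,
$$t|U_i|=\int_{U_i}H\le\int_{U_i\cap\{2H>t\}}H+\tfrac12t|U_i| .$$
Combining these inequalities and summing over $i$, we obtain
$$\int_{\{H>t\}}H^q\le Nt^{q-1}\int_{\{2H>t\}}H\qquad(t>t_0). \tag{10}$$

For $\gamma\in(0,1]$ and $T>t_0$, let $J=\int H^q(H\wedge T)^\gamma dx$, which is finite. By Fubini's theorem and (10),
$$\begin{aligned}J&=\gamma\int_0^Tt^{\gamma-1}\int_{\{H>t\}}H^q\,dx\,dt\\&\le t_0^\gamma\|H\|_q^q+N\gamma\int H\int_0^{(2H)\wedge T}t^{q+\gamma-2}\,dt\,dx\le N+N_2\gamma J .\end{aligned}$$
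Because $q>1$, the constants $N$ and $N_2\ge1$ can be taken independent of $\gamma$ and $T$. Take $\gamma=1/(2N_2)$ and let $T\to\infty$. This bounds $\|H\|_{q+\gamma}$. Interpolation with $\|H\|_1=1$ gives the other exponents. $\square$

**Proof of Theorem A.** Let $I=\int e^{\nu|x|}G\,dx$, so $I\le7$ by Lemma 3. Put $H=e^{\nu|x|}G/I$. If $B$ has radius at most one, the weight $e^{\nu|x|}$ varies on $SB$ by a factor of at most $e^{2\nu S}$. By Lemma 4, $H$ therefore satisfies the hypothesis of Lemma 5 with $C=C(d,\delta,K)$.

Fix $d_0\in(d/2,d)$ with $d_0/(d_0-1)\le q+\gamma$. For every $p\ge d_0$,
$$E\int_0^\infty e^{-t}e^{\nu|x_t|}f(x_t)\,dt=I\int fH\,dx\le I\,\|H\|_{p/(p-1)}\|f\|_p\le N\|f\|_p,$$
with $N$ independent of $p$. This is the case $\lambda=1$.

For general $\lambda$, apply this case to the admissible process $\sqrt\lambda\,x_{t/\lambda}$ and the function $f(\cdot/\sqrt\lambda)$. This function has $L_p$ norm $\lambda^{d/(2p)}\|f\|_p$, and the change of time gives the factor $\lambda^{-1}$. $\square$

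**Remark on the weight.** In [K2] the rate is written $\nu=\mu/4$, where $\mu(d,\delta,K)>0$ is a constant for which $\|e^{\mu|x|}G\|_q\le N$. Such a $\mu$ exists by (9) and Lemma 3. Our proof gives the rate $\mu/4$ for *any* such $\mu$. Indeed, Hölder's inequality bounds $\int e^{\mu|x|/4}G\,dx$, and the last proof uses $\nu$ only through a bound on $I$.

## 5. Proofs of Theorems B and C

With the estimates in hand, both proofs are standard approximation arguments. Theorem B needs only Lemmas 1 and 2.

**Proof of Theorem B.** We first prove (ii). Let $K=\sup_k\|b^k\|_d$, let $X$ be the coordinate process, and let $E_k$ be expectation under $P_k$. The $k$-th solution minus $x^k$ is admissible, with $\mathfrak b=|b^k(x^k+\cdot)|$. So the bound $\|G\|_q\le N$ gives, for all Borel $f$,
$$E_k\int_0^T|f(X_t)|\,dt\le Ne^T\|f\|_d. \tag{11}$$

*Tightness.* For every continuous compactly supported vector field $\beta$, (11) gives
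$$E_k\sup_{\substack{0\le s\le t\le T\\t-s\le h}}\Big|\int_s^tb^k(X_r)\,dr\Big|\le h\sup|\beta|+Ne^T\|b^k-\beta\|_d .$$
Let $k\to\infty$, then $h\to0$, and then $\beta\to b$ in $L_d$. By the modulus of continuity criterion, the drift parts of the solutions are tight. The increments of the martingale parts have fourth moments at most $N|t-s|^2$, so these parts are tight by Kolmogorov's criterion. Hence $(P_k)$ is tight.

*Identification of the limit.* Let $P_k\to P$ along a subsequence. Then $X_0=x$ $P$-a.s. Estimate (11) passes to $P$ for $f\in C_c$, and then by duality for all Borel $f$. In particular, $\int_0^T|b(X_t)|\,dt<\infty$ $P$-a.s.

For $\varphi\in C_c^\infty$ put
$$F=\tfrac12\operatorname{tr}(aD^2\varphi)+b\cdot D\varphi,$$
and define $F_k$ in the same way from $a^k,b^k$. Then $F_k\to F$ in $L_d$. Let $s<t$, and let $\Phi$ be a bounded continuous function of the path up to time $s$. By Itô's formula,
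$$E_k\Big[\Phi\cdot\Big(\varphi(X_t)-\varphi(X_s)-\int_s^tF_k(X_r)\,dr\Big)\Big]=0. \tag{12}$$

If $F_k$ is replaced by a fixed $\tilde F\in C_c$, the left side converges to the corresponding expectation under $P$. By (11), the replacement changes it by at most a constant times $\|F_k-\tilde F\|_d$. Under $P$, replacing $\tilde F$ by $F$ costs at most a constant times $\|F-\tilde F\|_d$. Letting $k\to\infty$ and then $\tilde F\to F$ in $L_d$, we obtain (12) for $P$ and $F$.

Thus $\varphi(X_t)-\int_0^tF(X_r)\,dr$ is a continuous $P$-martingale. Take $\varphi$ equal, on large balls, to a coordinate or to a product of two coordinates. It follows that
$$M_t=X_t-x-\int_0^tb(X_r)\,dr$$
is a continuous local martingale with covariation matrix $\int_0^ta(X_r)\,dr$. By Lévy's theorem, $w_t=\int_0^ta^{-1/2}(X_r)\,dM_r$ is a Wiener process, and (1) holds. This proves (ii).

For (i), take $x^k=x$, $a^k=a*\zeta_{1/k}$ and $b^k=b*\zeta_{1/k}$. Then $a^k$ takes values in $\mathbb S_\delta$, and $\sqrt{a^k}$ and $b^k$ are bounded and Lipschitz. The corresponding equations have solutions by Itô's theorem, and (ii) applies. $\square$

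**Proof of Theorem C.** Apply Theorem A with $\lambda=1$ and exponent $d_0$ on each ball $B^j$ of the covering from Section 3. Summing gives
$$E\int_0^T|f(x_t)|\,dt\le Ne^T\sum_je^{-\nu|y_j|}\|f\|_{L_{d_0}(B^j)} .$$

Write $n_j(v)=\|v\|_{W^2_{d_0}(B^j)}$ and $d^*=dd_0/(d-d_0)$. Since $d/2<d_0<d$, the Sobolev embedding theorem gives
$$\sup_{B^j}|v|+\|Dv\|_{L_{d^*}(B^j)}\le Nn_j(v).$$
We have $1/d_0=1/d+1/d^*$ and $d^*>2d_0$. By Hölder's inequality, the $L_{d_0}(B^j)$ norms of $\mathfrak b|Dv|$ and $|Dv|^2$ are therefore at most $Nn_j(v)$ and $Nn_j(v)^2$, respectively. Hence
$$E\int_0^T\big(|L_tv|+|Dv|^2\big)(x_t)\,dt\le Ne^T\sum_je^{-\nu|y_j|}\big(n_j(v)+n_j(v)^2\big). \tag{13}$$

For $v=u$ the right side is finite, because $n_j(u)\le N\|u\|_{W^2_p}$. So both integrals in the theorem exist, and the stochastic integral is a square integrable martingale.

For $v=u-u*\zeta_\varepsilon$, the numbers $n_j(v)$ are bounded uniformly in $j$ and $\varepsilon$, and each tends to zero as $\varepsilon\to0$. So the right side of (13) tends to zero, and $u*\zeta_\varepsilon\to u$ locally uniformly. We may therefore pass to the limit in the classical Itô formula for $u*\zeta_\varepsilon$. This proves the formula a.s. for each $t$. Both sides are continuous in $t$, so it holds a.s. for all $t$. $\square$
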